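\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathbf e}
\newcommand{\FW}{\mathcal W}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Li}{Li_2}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{A Turaev--Walker theorem for shaped triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kashaev, Luo and Vartanov conjectured that their state integral of Turaev--Viro type, on a shaped triangulation of a closed three-manifold $M$, is twice the squared modulus of the Teichm\"uller TQFT. We find the exact relation. The constant is $2|H_1(M;\Z)|$, so the conjecture is true for integral homology spheres and false for every other manifold to which it applies. This is a special case of an identity for all admissible cobordisms, with arbitrary vertex links, which says that the Turaev--Viro type weights compute the Fourier--Wigner transform of the Teichm\"uller TQFT. We also settle the comparison with the edge formulation of the Teichm\"uller TQFT on closed three-manifolds. Here the correction factor is the twisted Dijkgraaf--Witten invariant of the group $\Z/2\Z$. The two formulations coincide on integral homology spheres, but not in general. As an application, we obtain the volumes of hyperbolic cone manifolds from the semi-classical limit.
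\end{abstract}

\maketitle

\section{Introduction}

The state sum of Turaev and Viro \cite{TV} is the squared modulus of the invariant of Reshetikhin and Turaev \cite{RT}. This theorem of Turaev and Walker \cite{T,Wa}, see also \cite{R}, connects two quite different constructions, and it allows one to move results from either of them to the other.

Both constructions have non-compact counterparts, which are built from Faddeev's quantum dilogarithm \cite{F} and defined on triangulations by ideal hyperbolic tetrahedra. The role of the Reshetikhin--Turaev theory is played by the Teichm\"uller TQFT of Andersen and Kashaev \cite{AK1}, whose variables are real numbers on the faces. The same authors later gave a second formulation \cite{AK2}, with circle valued variables on the edges. It was expected to be equivalent to the first, and this was checked in examples \cite{AK2,AN}. The role of the Turaev--Viro theory is played by the state integral of Kashaev, Luo and Vartanov \cite{KLV}, with real variables on the edges.

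The analogue of the Turaev--Walker theorem is Conjecture~1 of \cite{KLV}. It is supported there by calculations for four triangulations of the three-sphere. The closest later result is due to Wong \cite{Wo} and concerns cusped manifolds. He writes the state integral of \cite{KLV} as the squared norm of a function built from the Neumann--Zagier matrices. He identifies that function with the one of the Teichm\"uller TQFT when the triangulation is FAMED, a condition on its face and edge matrices introduced in \cite{BW}.

In this paper we compare the three theories with no hypothesis of that kind. The link between the face variables and the edge variables is a two-term complex which computes the cohomology of the triangulated space with its vertices removed. Its torsion produces a factor which is missing from the conjecture and which cannot be seen on the three-sphere. All our identities are for a fixed triangulation. We do not address the separate problem of comparing different triangulations of one manifold.

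We begin with the definitions.

\subsection{Shaped triangulations and the Turaev--Viro type partition function}
Fix $b$ with $Q:=b+b^{-1}>0$, and put $\hbar:=Q^{-2}$ and $\e(x):=e^{2\pi ix}$. The quantum dilogarithm $\Phi_b$ and the hyperbolic gamma function $\gamma$ are recalled in the Appendix.

By a \emph{triangulation} $X$ we mean a connected space glued from $N$ oriented tetrahedra by orientation reversing affine identifications of pairs of faces. Faces which are left free form $\partial X$. We write $\Delta_i(X)$ for the set of $i$-cells, and $X^\circ:=X\setminus\Delta_0(X)$. A \emph{quad} is a pair of opposite edges of a tetrahedron. The three quads $q,q',q''$ of a tetrahedron are cyclically ordered, clockwise around a vertex seen from outside. A \emph{shape} assigns positive angles to the quads, with $\alpha(q)+\alpha(q')+\alpha(q'')=\pi$.

A \emph{state} is a function $s\colon\Delta_1(X)\to\R$. Let $\tilde s(q)$ be the sum of its values on the two edges of $q$. The \emph{Boltzmann weight} of \cite{KLV} is the product over all quads
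\begin{equation}\label{eq:B}
B(X,s):=\prod_q\gamma\Big(\frac Q\pi\alpha(q)+i\big(\tilde s(q')-\tilde s(q'')\big)\Big).
\end{equation}
It does not change if we add to $s$ a state of the form $\nabla g(e):=g(\partial_0e)+g(\partial_1e)$, where $g$ is a function on vertices. For each interior vertex $v$ choose a linear form $\lambda_v$ on states with $\lambda_v(\nabla g)=g(v)$. For a state $s$ of $\partial X$, the partition function is
\begin{equation}\label{eq:W}
W_b(X,s):=\int_{t|_{\partial X}=s}B(X,t)\prod_v\delta(\lambda_v(t))\,dt.
\end{equation}
It converges absolutely and does not depend on the forms $\lambda_v$ \cite[Theorem~1]{KLV}. We omit $s$ if $\partial X$ is empty.

\subsection{The two formulations of the Teichm\"uller TQFT}
Label the vertices of a tetrahedron $T$ by $0,1,2,3$. This gives $T$ a sign $\varepsilon_T=\pm1$, and gives the face $\partial_jT$ opposite to the vertex $j$ the sign $(-1)^j\varepsilon_T$. Let $q_j$ be the quad containing the edge $0j$, and write $\alpha(q_j)=\pi a_j$. The cyclic order of the quads is $q_1,q_2,q_3$ if $T$ is positive, and the opposite one otherwise. Put
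\begin{equation}\label{eq:psi}
\psi_T(t):=\frac{e^{\pi Qa_3t}}{\Phi_b\big(t-\tfrac i2Q(1-a_1)\big)}.
\end{equation}
This is a Schwartz function on $\R$. A triangulation is \emph{branched} if its tetrahedra are labelled so that the identifications preserve the order of vertices. Two identified faces then have opposite signs.

In the first formulation \cite{AK1}, a positive tetrahedron has the kernel
\begin{equation}\label{eq:ZT}
Z_T(x):=\delta(x_0+x_2-x_1)\,\e\big(x_0(x_3-x_2)\big)\,\psi_T(x_3-x_2),
\end{equation}
where $x_j\in\R$ is attached to $\partial_jT$. A negative tetrahedron has the complex conjugate kernel. One multiplies the kernels and integrates over the variables of interior faces. A branched triangulation is \emph{admissible} if $H_2(X^\circ;\Z)=0$. In that case the result is a tempered distribution $Z_\hbar(X)$ in the variables of boundary faces. The functor $F_\hbar(X,\ell_X)$ of \cite{AK1} is $Z_\hbar(X)$ times a constant of modulus one, which depends on $\hbar$, the angles and the level $\ell_X$. We leave this constant out of both formulations.

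For the second formulation \cite{AK2}, associate with a state of $T$ the numbers
\begin{equation}\label{eq:uv}
u_T:=\tilde s(q_3)-\tilde s(q_2),\qquad v_T:=\tilde s(q_1)-\tilde s(q_2).
\end{equation}
A positive tetrahedron has the weight
\begin{equation}\label{eq:G}
G_T(s):=\sum_{m\in\Z}\psi_T(u_T+m)\,\e\big(v_T(m+u_T/2)\big),
\end{equation}
and a negative one has the complex conjugate weight. For a branched triangulation without boundary, the product of the weights is periodic in each variable $s(e)$, and one sets
\[
E_\hbar(X):=\int_{[0,1]^{\Delta_1(X)}}\prod_TG_T(s)\,ds.
\]

\subsection{Closed three-manifolds}
A branched triangulation of a closed oriented three-manifold $M$ is admissible exactly when it has one vertex and $M$ is a rational homology sphere. The conjecture of \cite{KLV} asserts that $W_b=2|F_\hbar|^2$ in this case. Our main result gives the correct form of this relation.

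\begin{theorem}\label{main}
For every admissible shaped branched triangulation $X$ of a closed oriented three-manifold $M$, and every level $\ell_X$,
\[
W_b(X)=2\,|H_1(M;\Z)|\;|F_\hbar(X,\ell_X)|^2.
\]
\end{theorem}

The conjecture therefore holds for integral homology spheres. We show in Section~\ref{s:vol} that it fails for every other rational homology sphere.

The edge formulation needs no admissibility, and it has a different correction factor. Put
\[
D(M):=\frac12\sum_{a\in H^1(M;\Z/2)}(-1)^{\langle a^3,[M]\rangle}.
\]
This is the twisted Dijkgraaf--Witten invariant \cite{DW} for the group $\Z/2\Z$.

\begin{theorem}\label{edge}
For every shaped branched triangulation $X$ of a closed oriented three-manifold $M$,
\[
|E_\hbar(X)|^2=D(M)\,W_b(X).
\]
If $M$ is an integral homology sphere and $X$ has one vertex, then $E_\hbar(X)=Z_\hbar(X)$.
\end{theorem}

For example, $D(\R P^3)=0$. Thus the edge formulation vanishes on all branched triangulations of $\R P^3$, whereas the face formulation does not.

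\subsection{Projective states and general triangulations}
A \emph{projective state} of a tetrahedron or a triangle is a real function on its edges, taken up to an additive constant. On a triangle with ordered vertices we use the coordinates
\begin{equation}\label{eq:dk}
d:=s_{12}-s_{02},\qquad k:=s_{01}-s_{02}.
\end{equation}
These are the logarithms of the ratio coordinates of \cite{K}, up to sign. A projective state $p$ of $X$ is a collection of projective states of its tetrahedra which agree on identified faces. Such collections form a vector space $P(X)$, which contains the lattice $P(X;\Z)$ of integer valued ones. Formula \eqref{eq:B} defines $B(X,p)$ for $p\in P(X)$. For a branched triangulation, we denote by $\partial p$ the list of coordinates $(d_f,k_f)$ of $p$ on the boundary faces. Throughout, a vector space with a given lattice carries the Lebesgue measure for which that lattice has covolume one.

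Let $Z$ be a tempered distribution in variables $x_f$ which carry signs $\varepsilon_f$. Its \emph{Fourier--Wigner transform} is
\begin{equation}\label{eq:FW}
\FW Z(d,k):=\int Z(m+d/2)\,\overline{Z(m-d/2)}\;\e\Big(-\sum_f\varepsilon_fk_fm_f\Big)\,dm.
\end{equation}
It determines $Z$ up to a constant of modulus one. When there are no variables it equals $|Z|^2$. The next theorem is the form of Theorem~\ref{main} for the whole TQFT.

\begin{theorem}\label{tqft}
Let $X$ be an admissible shaped branched triangulation, with arbitrary boundary and arbitrary vertex links. Then $H^2(X^\circ;\Z)$ is finite, and for every Schwartz function $\theta$,
\begin{equation}\label{eq:tqft}
\langle\FW Z_\hbar(X),\theta\rangle=\frac1{|H^2(X^\circ;\Z)|}\int_{P(X)}B(X,p)\,\theta(\partial p)\,dp.
\end{equation}
The integral converges absolutely.
\end{theorem}

We shall see that $P(X)$ is an extension of $H^1(X^\circ;\R)$ by the space of states modulo constants. Suppose that $\partial X\ne\emptyset$ and $H^1(X^\circ;\R)=0$. Admissibility excludes interior vertices, so the integral in \eqref{eq:tqft} is $\int W_b(X,s)\theta(\partial s)\,ds$, taken over boundary states modulo constants. In general one also integrates over $H^1(X^\circ;\R)$, and by \eqref{eq:B} these extra variables act as imaginary parts of the angles.

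Finally, we describe $W_b$ on triangulations where the Teichm\"uller TQFT is not defined, and we express it through $Z_\hbar$ when the vertex link is not a sphere. For $w=(u,v)\in\R^n\times\R^n$, let $U(w)$ be the unitary operator on $L^2(\R^n)$ given by
\[
U(w)f(t):=\e\big(v\cdot(t+u/2)\big)f(t+u).
\]
Scalar products are linear in the second argument.

\begin{theorem}\label{root}
Let $X$ be a shaped triangulation.
\begin{enumerate}
\item[(i)] There are an integer $r\ge0$, a linear map $\bar w$ from boundary states to $\R^{2r}$, and a Schwartz function $\Psi$ on $\R^r$, such that
\[
W_b(X,s)=\langle\Psi,U(\bar w(s))\Psi\rangle.
\]
Only $\Psi$ depends on $b$ and on the shape, and it is multilinear in the functions $\psi_T$ of positively labelled tetrahedra. In particular, $W_b(X)\ge0$ if $\partial X=\emptyset$. For a closed three-manifold, $r=0$.
\item[(ii)] If $X$ is branched and admissible and $\partial X=\emptyset$, then
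\[
W_b(X)=2\,|H^2(X^\circ;\Z)|\int_{H_1(X^\circ;\R)}|Z_\hbar(X;\eta)|^2\,d\eta.
\]
Here $Z_\hbar(X;\eta)$ is the Teichm\"uller partition function twisted by $\eta$, defined in Section~\ref{s:root}.
\end{enumerate}
\end{theorem}

For cusped manifolds, part (i) is a version of Wong's formula \cite{Wo}. Part (ii) relates that norm to the Teichm\"uller TQFT without the FAMED condition.

Several of our tools come from earlier work. The treatment of gluing as a symplectic reduction in the Weil representation is due to Dimofte \cite{Di}, and rests on the theorem of Neumann and Zagier \cite{NZ}. The identity for one tetrahedron in Lemma~\ref{l:B} is used in \cite{KLV,Wo}. The weight \eqref{eq:G} was obtained in \cite{AK2} by the Weil--Gel'fand--Zak transform, which we also use. Lemma~\ref{l:corner} is close to a homology calculation of Neumann \cite{N}.

Theorems~\ref{tqft} and \ref{main} are proved in Section~\ref{s:proof}, Theorem~\ref{root} in Section~\ref{s:root}, and Theorem~\ref{edge} in Section~\ref{s:edge}. In Section~\ref{s:ex} we compute all three partition functions for a lens space. Section~\ref{s:vol} treats the semi-classical limit. The Appendix lists the formulas for special functions that we use.

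\section{Proof of Theorems \ref{tqft} and \ref{main}}\label{s:proof}

Label the vertices of each tetrahedron. The labels need not form a branching unless we say so. Put $\phi_T:=\psi_T$ if $T$ is positive and $\phi_T:=\overline{\psi_T}$ if it is negative. Set
\[
\phi:=\bigotimes_T\phi_T,\qquad A(w):=\langle\phi,U(w)\phi\rangle,\qquad w\in\R^{2N}.
\]
As $\phi$ is a Schwartz function, so is $A$. For any collection $p$ of projective states of the tetrahedra, put
\[
w(p):=(u_T,\varepsilon_Tv_T)_T\in\R^{2N}.
\]
With the symplectic form $\Omega(w,w'):=u\cdot v'-v\cdot u'$, we have
\begin{equation}\label{eq:heis}
U(w)U(w')=\e\big(\Omega(w,w')/2\big)\,U(w+w').
\end{equation}

\begin{lemma}\label{l:B}
The Boltzmann weight is $B(X,p)=A(w(p))$.
\end{lemma}
\begin{proof}
It suffices to treat one tetrahedron. By \eqref{eq:gamma}, up to a constant of modulus one,
\[
\psi_T(t)=\gamma\big(\tfrac12Qa_1-it\big)\exp\big(-\tfrac12\pi it^2+\tfrac12\pi Q(a_3-a_2)t\big).
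\]
Put $x=Qa_1-iu$, $y=Qa_2+iu-iv$ and $z=Qa_3+iv$. Since $\overline{\gamma(x)}=\gamma(\bar x)$, we get
\[
\psi_T(t+u/2)\overline{\psi_T(t-u/2)}\,\e(vt)=\gamma(x/2-it)\gamma(x/2+it)\,e^{\pi(z-y)t}.
\]
Integrating with \eqref{eq:ram}, we obtain
\begin{equation}\label{eq:AT}
A_T(u,v):=\int_\R\psi_T(t+u/2)\overline{\psi_T(t-u/2)}\,\e(vt)\,dt=\gamma(x)\gamma(y)\gamma(z).
\end{equation}
The integral is $\langle\psi_T,U(u,v)\psi_T\rangle$. By \eqref{eq:uv}, the product on the right is the weight \eqref{eq:B} of a positive tetrahedron. For a negative tetrahedron the cyclic order is reversed, so the weight is $\overline{A_T(u,v)}=\langle\overline{\psi_T},U(u,-v)\overline{\psi_T}\rangle$.
\end{proof}

From now until Section~\ref{s:vol} we use no other property of $\psi_T$. The arguments apply to arbitrary Schwartz functions, with $B$ defined by Lemma~\ref{l:B}.

Let $(d_j,k_j)$ be the coordinates \eqref{eq:dk} on the face $\partial_jT$. Explicitly,
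\begin{align*}
d_0&=s_{23}-s_{13},&d_1&=s_{23}-s_{03},&d_2&=s_{13}-s_{03},&d_3&=s_{12}-s_{02},\\
k_0&=s_{12}-s_{13},&k_1&=s_{02}-s_{03},&k_2&=s_{01}-s_{03},&k_3&=s_{01}-s_{02}.
\end{align*}
They satisfy
\begin{equation}\label{eq:con}
d_1=d_0+d_2,\qquad k_2=k_1+k_3,\qquad k_0=k_1+d_3-d_2,
\end{equation}
and
\begin{equation}\label{eq:uvdk}
u_T=d_3-d_2,\qquad v_T=d_0+k_3.
\end{equation}
The five differences $d_0,d_2,d_3,k_1,k_3$ form a spanning tree on the set of six edges. They are therefore coordinates on projective states of $T$, over $\Z$ as well as over $\R$. So \eqref{eq:con} is a complete set of relations, and the product of the three delta functions of these relations is the normalized measure on projective states of $T$. For two projective states, \eqref{eq:con} gives
\begin{equation}\label{eq:kd}
\sum_{j=0}^3(-1)^jk_jd'_j=u_Td_0'-k_3u'_T.
\end{equation}

\begin{lemma}\label{l:T}
The distribution $\FW Z_T$ is the Boltzmann weight of $T$ times the normalized measure on the subspace \eqref{eq:con}.
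\end{lemma}
\begin{proof}
Let $T$ be positive. Substitute $m\pm d/2$ in \eqref{eq:ZT}, and put $t=m_3-m_2$ and $u=d_3-d_2$. The product $Z_T(m+d/2)\overline{Z_T(m-d/2)}$ equals
\[
\delta(d_0+d_2-d_1)\,\delta(m_0+m_2-m_1)\,\e(m_0u+d_0t)\,\psi_T(t+u/2)\overline{\psi_T(t-u/2)}.
\]
We multiply by $\e(-k_0m_0+k_1m_1-k_2m_2+k_3m_3)$ and integrate over $m_1$. In the remaining variables $m_0,m_2,t$, the argument of $\e$ is
\[
m_0(u-k_0+k_1)+m_2(k_1-k_2+k_3)+t(d_0+k_3).
\]
The integrals over $m_0$ and $m_2$ give the delta functions of the last two relations in \eqref{eq:con}. The integral over $t$ gives $A_T(u_T,v_T)$, by \eqref{eq:AT} and \eqref{eq:uvdk}. For a negative tetrahedron the kernel is conjugated and the signs of all faces change, so the result is conjugated.
\end{proof}

We turn to the gluing. For $K=\Z$ or $\R$, let $P^0(K)$ be the sum over tetrahedra of the groups of $K$-valued projective states. Let $P^1(K)$ be the same sum over interior faces. Choose a coorientation of each interior face. The difference of the restrictions from the two sides is a map
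\[
C\colon P^0(K)\to P^1(K),\qquad\ker C=P(X;K).
\]
The space $X^\circ$ deformation retracts onto the dual spine of $X$. The cells of the spine in dimensions $0,1,2$ correspond to tetrahedra, interior faces and interior edges.

\begin{lemma}\label{l:coh}
There are an exact sequence and an isomorphism
\begin{gather*}
0\to K\to K^{\Delta_1(X)}\to P(X;K)\to H^1(X^\circ;K)\to0,\\
\coker C\cong H^2(X^\circ;K).
\end{gather*}
\end{lemma}
\begin{proof}
Consider the complex
\[
S^\bullet\colon\quad\bigoplus_TK^6\longrightarrow\bigoplus_fK^3\longrightarrow\bigoplus_eK,
\]
where $f$ and $e$ run over interior faces and interior edges. The summands are the functions on the edges of $T$, $f$ and $e$, and the maps are signed sums of restrictions. This complex is a direct sum over all edges of $X$. The summand of an interior edge is the cochain complex of its dual polygon. The summand of a boundary edge is the cochain complex of a path. Hence $S^\bullet$ has cohomology $K^{\Delta_1(X)}$ in degree zero and no other cohomology.

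The functions which are constant on each $T$, $f$ and $e$ form a subcomplex. It is the cellular cochain complex of the spine. The quotient is $P^0(K)\to P^1(K)\to0$, and the long exact sequence gives both statements.
\end{proof}

\begin{lemma}\label{l:ker}
For a branched triangulation, the kernel of the map $p\mapsto(w(p),\partial p)$ on $P(X)$ is isomorphic to $H_2(X^\circ;\R)$.
\end{lemma}
\begin{proof}
The equations $u_T=v_T=0$ say that $s_{ij}=g_i+g_j$ for some numbers $g_0,\dots,g_3$. The projective class of such a state is the same thing as the simplicial $1$-cocycle $g_j-g_i$ on $T$. On the face $012$ we have $d=g_1-g_0$ and $k=g_1-g_2$, and similarly on the other faces. So two such projective states agree on a face exactly when their cocycles do. The kernel is therefore the space of cellular $1$-cocycles on $X$ which vanish on $\partial X$. By duality, these are the $2$-cycles of the spine, which has no $3$-cells.
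\end{proof}

\begin{proof}[Proof of Theorem~\ref{tqft}]
Since the spine is two-dimensional and $H_2(X^\circ;\Z)=0$, the group $H^2(X^\circ;\Z)$ is finite. By Lemma~\ref{l:coh}, $C$ is surjective over $\R$, and its cokernel over $\Z$ has order $|H^2(X^\circ;\Z)|$. By Lemmas~\ref{l:B} and \ref{l:ker}, the function $B(X,p)\theta(\partial p)$ decays rapidly on $P(X)$. This proves the convergence.

To justify the gluing of distributions, we use a Gaussian cut-off. An interior face carries two variables $x,x'$ of the distribution $\bigotimes_TZ_T$. Pair it, in each such couple of variables, with the Schwartz function
\begin{equation}\label{eq:rho}
\rho(x,x'):=\epsilon^{-1}\exp\Big(-\pi\frac{(x-x')^2}{\epsilon^2}-\pi\mu^2\frac{(x+x')^2}4\Big).
\end{equation}
The parameters $\epsilon,\mu>0$ may be chosen separately for each face. Call the result $Z_\rho$. Gluing means restricting to the diagonal, which is the limit $\epsilon\to0$, and then integrating, which is the limit $\mu\to0$. So $Z_\hbar(X)$ is an iterated limit of the distributions $Z_\rho$. The transform $\FW$ is sequentially continuous on tempered distributions. It is thus enough to show that $\langle\FW Z_\rho,\theta\rangle$ tends to the right side of \eqref{eq:tqft} when all the parameters tend to zero in an arbitrary manner.

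By Parseval's identity in the variables $m$ of \eqref{eq:FW}, $\FW Z_\rho$ is obtained by pairing $\bigotimes_T\FW Z_T$ with the transform of $\rho$ at each interior face. Let $(d,k)$ and $(d',k')$ be the variables on the two sides of the face. The two sides have opposite signs, so this transform is
\[
\int_{\R^2}\rho\big(m+\tfrac d2,m'+\tfrac{d'}2\big)\,\rho\big(m-\tfrac d2,m'-\tfrac{d'}2\big)\,\e\big(\pm(km-k'm')\big)\,dm\,dm'.
\]
This Gaussian integral equals
\begin{multline*}
\sigma:=\frac1{2\epsilon\mu}\exp\Big(-\frac{\pi(d-d')^2}{2\epsilon^2}-\frac{\pi(k-k')^2}{2\mu^2}\Big)\\
\times\exp\Big(-\frac\pi8\big(\mu^2(d+d')^2+\epsilon^2(k+k')^2\big)\Big).
\end{multline*}
Lemma~\ref{l:T} now gives
\[
\langle\FW Z_\rho,\theta\rangle=\int_{P^0(\R)}A(w(p))\,\theta(\partial p)\prod_f\sigma_f(p)\,dp.
\]
The first factors of the $\sigma_f$ form a Gaussian probability density in $Cp$, which concentrates at the origin. The second factors are at most one and tend to one. Since $C$ is surjective, we can use $Cp$ as part of a coordinate system. The function $A(w(p))\theta(\partial p)$ decays rapidly along the fibres of $C$, with bounds which are polynomial in $Cp$. By dominated convergence, the limit is
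\[
\int_{P^0(\R)}A(w(p))\,\theta(\partial p)\,\delta(Cp)\,dp.
\]
Finally, put the integer matrix $C$ in Smith normal form. This shows that $\delta(Cp)\,dp$ is the normalized measure on $P(X)$ divided by the order of the cokernel of $C$ over $\Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Here $X^\circ$ is $M$ with one point removed. Thus $H^1(X^\circ;\Z)=0$ and $H^2(X^\circ;\Z)\cong H^2(M;\Z)\cong H_1(M;\Z)$. By Lemma~\ref{l:coh}, $P(X)$ is the space $\R^{\Delta_1(X)}/\R$ with the lattice $\Z^{\Delta_1(X)}/\Z$. Theorem~\ref{tqft} gives
\[
|H_1(M;\Z)|\,|Z_\hbar(X)|^2=\int_{\R^{\Delta_1(X)}/\R}B(X,s)\,ds.
\]
With only one vertex, $\nabla g$ is the constant state $2g$. We may take $\lambda(s)=s(e)/2$ for any edge $e$, and then $\delta(\lambda(s))=2\delta(s(e))$. So the last integral is $W_b(X)/2$.
\end{proof}

\section{Proof of Theorem \ref{root}}\label{s:root}

Let $L\subset\R^{2N}$ be the image under $w$ of the space of states supported on interior edges. Let $\Gamma\subset L$ be the image of the integer valued ones.

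\begin{lemma}\label{l:corner}
Let $K=\R$ or $\R/\Z$, and let $s$ be a $K$-valued state. Then $w(s)=0$ if and only if $s=\nabla g+c$, where $g$ is $K$-valued and $c$ is a $1$-cocycle with $2c=0$. Such a cocycle is of the form $\nabla g$ if and only if it is the coboundary of a function $g$ with $2g=0$.
\end{lemma}
\begin{proof}
To the corner $i$ of a face $ijk$ attach the value $s_{ij}+s_{ik}-s_{jk}$. The equation $w(s)=0$ says that in every tetrahedron the three corners at each vertex have equal values. Vertex links are connected, so this means that the value depends only on the vertex of $X$. For $s=\nabla g$ the value is $2g$. Since $K$ is divisible, we can subtract some $\nabla g$ and make all corner values zero. Vanishing of the three corner values of a face is equivalent to $2s_{ij}=2s_{ik}=2s_{jk}=0$ together with $s_{ij}+s_{ik}+s_{jk}=0$. This proves the first statement. If $c=\nabla g$, then comparing corner values gives $2g=0$, and for such $g$ the map $\nabla$ is the coboundary.
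\end{proof}

\begin{lemma}\label{l:L}
For every state $s$, the vector $w(s)$ is $\Omega$-orthogonal to $L$. If $\partial X=\emptyset$, and $L$ has the measure normalized by $\Gamma$, then
\begin{equation}\label{eq:WL}
W_b(X)=2\int_LA(l)\,dl.
\end{equation}
If $X$ is a closed three-manifold, then $L$ is Lagrangian.
\end{lemma}
\begin{proof}
Antisymmetrizing \eqref{eq:kd} and using \eqref{eq:uvdk}, we get
\[
\Omega\big(w(s),w(s')\big)=\sum_T\sum_{j=0}^3(-1)^j\varepsilon_T\,(k_jd_j'-d_jk_j').
\]
On a triangle, $k\wedge d=s_{01}\wedge s_{12}+s_{12}\wedge s_{02}+s_{02}\wedge s_{01}$. This form depends only on the orientation of the triangle, and it changes sign with the orientation. So the terms of identified faces cancel, and the sum vanishes if $s'$ is zero on $\partial X$.

Let $\partial X=\emptyset$. By Lemma~\ref{l:corner} with $K=\R$, the kernel of $w$ on states is the image of the injective map $\nabla$. Hence \eqref{eq:W} is the integral of $A$ over $L\cong\R^{\Delta_1(X)}/\nabla\R^{\Delta_0(X)}$, for the quotient of the two Lebesgue measures. The state $\nabla g$ is integer valued exactly when $g$ is integer valued or $g-\frac12$ is. These functions form a lattice of covolume $\frac12$. So $\Gamma$ has covolume $2$ for the quotient measure, which proves \eqref{eq:WL}.

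For a closed three-manifold, the Euler characteristic is zero and there are $2N$ faces. Therefore $\dim L=|\Delta_1(X)|-|\Delta_0(X)|=N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{root}]
(i) Label all tetrahedra positively. Extend a boundary state $s$ by zero to the interior edges. If $\nabla g$ vanishes on $\partial X$, then $g$ vanishes at boundary vertices. So Lemmas~\ref{l:B} and \ref{l:corner} give
\[
W_b(X,s)=c\int_LA(w(s)+l)\,dl,
\]
with a constant $c>0$ which depends only on the triangulation. By Lemma~\ref{l:L}, $L$ is isotropic and $w(s)\in L^\perp$. Put $r=N-\dim L$. Choose symplectic coordinates $(u',v';u'',v'')$, with $u',v'\in\R^{N-r}$ and $u'',v''\in\R^r$, in which $L$ is the space of the variable $v'$. Then $L^\perp=\{u'=0\}$. Let $\bar w(s)$ be the component $(u'',v'')$ of $w(s)$.

This change of coordinates is implemented by a metaplectic operator, which is unitary and preserves the Schwartz space \cite[Chapter~4]{Fo}. Let $\phi'(t',t'')$ be the image of $\phi$. By Fourier inversion,
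\[
\int_{\R^{N-r}}\langle\phi',U(0,v';u'',v'')\phi'\rangle\,dv'=\langle\phi'(0,\cdot),U(u'',v'')\phi'(0,\cdot)\rangle.
\]
So we may take for $\Psi$ a fixed positive multiple of $\phi'(0,\cdot)$. For a closed three-manifold, $r=0$ by Lemma~\ref{l:L}.

(ii) Let $\eta\in H_1(X^\circ;\R)$. By Lemma~\ref{l:coh}, a projective state $p$ has a class $[p]\in H^1(X^\circ;\R)$. By Lemma~\ref{l:ker}, $w$ is injective on $P(X)$. Hence there is $\xi\in\R^{2N}$ with
\[
\Omega(w(p),\xi)=\langle[p],\eta\rangle\qquad\text{for all }p\in P(X).
\]
We define $Z_\hbar(X;\eta)$ as the partition function $Z_\hbar(X)$ with $\phi$ replaced by $U(\xi)\phi$. By \eqref{eq:psi}, up to an elementary factor, this amounts to giving the angles imaginary parts.

By \eqref{eq:heis}, the replacement multiplies $A(w)$ by $\e(\Omega(w,\xi))$. Theorem~\ref{tqft} then gives
\[
|H^2(X^\circ;\Z)|\,|Z_\hbar(X;\eta)|^2=\int_{H^1(X^\circ;\R)}\e(\langle h,\eta\rangle)\,I(h)\,dh,\qquad I(h):=\int_{[p]=h}B(X,p)\,dp.
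\]
Here we have used the exact sequence of Lemma~\ref{l:coh} over $\Z$ to split the measure. In particular, the modulus of $Z_\hbar(X;\eta)$ does not depend on the choice of $\xi$.

The function $I$ is Schwartz, so the integral of the right side over $\eta$ is $I(0)$, the measure $d\eta$ being normalized by the image of $H_1(X^\circ;\Z)$. An admissible triangulation without boundary has only one vertex, since otherwise a vertex link would be non-zero in $H_2(X^\circ;\Z)$. Thus $I(0)=W_b(X)/2$, as in the proof of Theorem~\ref{main}.
\end{proof}

\section{Proof of Theorem \ref{edge}}\label{s:edge}

Let $X$ be a branched triangulation of a closed three-manifold $M$. Put
\[
\Theta(w):=\sum_{m\in\Z^N}\big(U(w)\phi\big)(m),\qquad\chi(n):=(-1)^{n'\cdot n''}\quad\text{for }n=(n',n'')\in\Z^{2N}.
\]
By \eqref{eq:G}, $\prod_TG_T(s)=\Theta(w(s))$. Let $\bar\Gamma:=L\cap\Z^{2N}$. Since $L$ is isotropic, $\chi$ is a character of $\bar\Gamma$. Also, \eqref{eq:heis} shows that $\Theta(l+n)=\chi(n)\Theta(l)$ for $l\in L$ and $n\in\bar\Gamma$.

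\begin{lemma}\label{l:chi}
The character $\chi$ is trivial on $\Gamma$. There is an isomorphism $\bar\Gamma/\Gamma\cong H^1(M;\Z/2)$ which takes $\chi$ to the function $a\mapsto(-1)^{\langle a^3,[M]\rangle}$.
\end{lemma}
\begin{proof}
For an integer valued state, \eqref{eq:kd} and \eqref{eq:uvdk} give $u_Tv_T\equiv\sum_jk_jd_j\pmod2$. In the sum over $T$ every face occurs twice. So $\chi=1$ on $\Gamma$.

The group $\bar\Gamma/\Gamma$ consists of the $\R/\Z$-valued states with $w(s)=0$, modulo those of the form $\nabla g$. By Lemma~\ref{l:corner}, it is $H^1(M;\Z/2)$. The class of a cocycle $a$ with values in $\{0,1\}$ corresponds to $w(a/2)$.

On one tetrahedron, $a$ is the indicator function of the edges which join the two parts of a partition of the vertices. If one part has at most one element, then $(u_T,v_T)=(0,0)$ for the state $a/2$. For the partitions $01|23$, $03|12$ and $02|13$ we get $(0,-1)$, $(-1,0)$ and $(1,1)$. Thus $u_Tv_T$ is odd only for the last partition, that is, exactly when $a_{01}a_{12}a_{23}=1$. The sum of these products over all tetrahedra is $\langle a^3,[M]\rangle$ modulo $2$.
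\end{proof}

\begin{proof}[Proof of Theorem~\ref{edge}]
The map $w$ induces a surjection from the torus of circle valued states to $L/\Gamma$. Hence $E_\hbar(X)=\int_{L/\Gamma}\Theta(l)\,dl$. For any Schwartz functions $f,g$ on $\R^N$, Poisson summation gives
\[
\sum_{n\in\Z^{2N}}\chi(n)\,\langle g,U(n)f\rangle=\sum_{m\in\Z^N}f(m)\sum_{m\in\Z^N}\overline{g(m)}.
\]
Take $f=U(l'+l)\phi$ and $g=U(l')\phi$, with $l,l'\in L$. By \eqref{eq:heis},
\[
\Theta(l'+l)\overline{\Theta(l')}=\sum_{n\in\Z^{2N}}\chi(n)\,\e\big(\Omega(n,l')\big)\,\langle\phi,U(n)U(l)\phi\rangle.
\]
Integrate over $l'\in L/\Gamma$. Only the terms with $n\in L^\perp$ survive, and $L^\perp=L$ by Lemma~\ref{l:L}. For these terms $U(n)U(l)=U(n+l)$. Integrating over $l$, we get
\[
|E_\hbar(X)|^2=\int_{L/\Gamma}\sum_{n\in\bar\Gamma}\chi(n)A(n+l)\,dl=\sum_{n\in\bar\Gamma/\Gamma}\chi(n)\int_LA(l)\,dl.
\]
By Lemma~\ref{l:chi} and \eqref{eq:WL}, this is $D(M)W_b(X)$.

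For the second statement we use the Weil--Gel'fand--Zak transform
\[
\mathcal GZ(d,k):=\sum_nZ(d+n)\,\e\Big(-\sum_f\varepsilon_fk_f(n_f+d_f/2)\Big),
\]
where $n$ runs over integer vectors. For two faces of opposite signs, it turns the integral over $x_f\in\R$ into the integral over $(d_f,k_f)\in(\R/\Z)^2$.

Let $T$ be positive. In $\mathcal GZ_T$, the sum over $n_1$ gives the periodic delta function of $d_0+d_2-d_1$. Near a point with $d_1=d_0+d_2$, we have $n_1=n_0+n_2$. Put $m=n_3-n_2$ and $u=d_3-d_2$. Modulo integers, the argument of $\e$ is
\[
n_0(u-k_0+k_1)+n_2(k_1-k_2+k_3)+m(d_0+k_3)+d_0u-\frac12\sum_j(-1)^jk_jd_j.
\]
The sums over $n_0$ and $n_2$ give the periodic delta functions of the other two relations \eqref{eq:con}. Where all three relations hold, \eqref{eq:kd} shows that the remaining terms add up to $v_T(m+u_T/2)$. Thus $\mathcal GZ_T$ is carried by the torus of projective states of $T$ modulo integers. At a real projective state, its density with respect to Haar measure is $G_T$. For a negative tetrahedron everything is conjugated.

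Now let $X$ have one vertex and let $M$ be an integral homology sphere. By Lemma~\ref{l:coh}, $C$ is surjective over $\Z$. So the product of the tori of the tetrahedra meets the gluing conditions transversally. The intersection is the connected torus
\[
P(X)/P(X;\Z)=(\R/\Z)^{\Delta_1(X)}/(\R/\Z),
\]
and the induced measure on it is the Haar probability measure.

It remains to remove the cut-off. The operator with kernel \eqref{eq:rho} is an average of the operators $U(\xi)$ against a Gaussian probability density which concentrates at $\xi=0$. After the transform $\mathcal G$, the operator $U(\xi)$ becomes a translation times a phase, and it tends to the identity as $\xi\to0$. By transversality, the glued integral with these operators inserted is bounded and continuous in $\xi$. Hence $Z_\hbar(X)$ is its value at $\xi=0$, which is the integral of $\prod_TG_T$ over the torus above. This is $E_\hbar(X)$.
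\end{proof}

\section{An example of calculation}\label{s:ex}

We check the constants on the lens space $L(3,1)$. Take two positive tetrahedra with the identifications
\[
\partial_0T_1\simeq\partial_3T_1,\qquad\partial_0T_2\simeq\partial_3T_2,\qquad\partial_2T_1\simeq\partial_1T_2,\qquad\partial_2T_2\simeq\partial_1T_1.
\]
There are one vertex and three edges. The edge $e_1$ consists of the edges $01,12,23$ of $T_1$ and $02,13$ of $T_2$. The edge $e_2$ is obtained from it by exchanging the tetrahedra, and $e_3$ consists of the two edges $03$. The Euler characteristic is zero, so $X$ is a manifold. The relations $e_2=e_1^2$ and $e_1=e_2^2$ show that its fundamental group is $\Z/3\Z$.

Let $y_j$ be the variable of the face $\partial_2T_j$. The delta functions in \eqref{eq:ZT} fix the variables of $\partial_0T_1$ and $\partial_0T_2$ to be $y_2-y_1$ and $y_1-y_2$. The arguments of $\psi_1$ and $\psi_2$ are then $t_1=y_2-2y_1$ and $t_2=y_1-2y_2$. This substitution has Jacobian $3$, and we find
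\begin{equation}\label{eq:L31}
Z_\hbar(X)=\frac13\int_{\R^2}\psi_1(t_1)\psi_2(t_2)\,\e\Big(\frac{(t_1-t_2)^2}3\Big)dt_1dt_2.
\end{equation}

For the edge models, put $s_j=s(e_j)$ and fix $s_2=0$. Then
\[
u_1=s_3+s_1,\qquad u_2=s_3-2s_1,\qquad v_1=-v_2=2s_1=\tfrac23(u_1-u_2).
\]
It follows that
\[
W_b(X)=\frac23\int_{\R^2}A_1\big(u_1,\tfrac23(u_1-u_2)\big)\,A_2\big(u_2,\tfrac23(u_2-u_1)\big)\,du_1du_2.
\]
If we write the squared modulus of \eqref{eq:L31} in the variables $t_j\pm u_j/2$ and use \eqref{eq:AT}, we get the same integral with the coefficient $\frac19$. So $W_b=6|Z_\hbar|^2$, in agreement with Theorem~\ref{main}.

In $E_\hbar(X)$, put $t_j=u_j+m_j$ and $m=m_1-m_2$. The argument of $\e$ is
\[
3s_1^2+2ms_1=\tfrac13(t_1-t_2)^2-\tfrac13m^2.
\]
As $(s_1,s_3)$ runs over the unit square and $(m_1,m_2)$ over $\Z^2$, the point $(t_1,t_2)$ covers the plane once for each residue of $m$ modulo $3$. The Jacobian is again $3$. Hence
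\[
E_\hbar(X)=Z_\hbar(X)\sum_{m\bmod3}\e(-m^2/3)=-i\sqrt3\,Z_\hbar(X).
\]
Thus $|E_\hbar|^2=W_b/2$, in agreement with Theorem~\ref{edge}.

\section{Relationship to hyperbolic volume}\label{s:vol}

A shape $\alpha$ defines Thurston's parameters $z_\alpha(q):=e^{i\alpha(q)}\sin\alpha(q'')/\sin\alpha(q')$. We call it \emph{geometric} if the product of the numbers $|z_\alpha(q)|$ around every edge is equal to one. The ideal tetrahedra then glue without shearing to a hyperbolic cone structure on $X^\circ$, with singular locus in the edges. Let $\Vol(\alpha)$ be its volume. On any triangulation, the shape with all angles $\pi/3$ is geometric.

The next theorem follows from \eqref{eq:WL} by the concavity argument used in \cite{BGP,BW,Wo} for cusped manifolds.

\begin{theorem}\label{vol}
Let $X$ be a triangulation of a closed oriented three-manifold, with a geometric shape $\alpha$. There is a constant $c>0$ such that, as $b\to0^+$,
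\[
W_b(X)=\big(c+o(1)\big)\,e^{-\Vol(\alpha)/\pi b^2}.
\]
If $X$ is branched and admissible, then $\lim_{\hbar\to0}2\pi\hbar\log|F_\hbar(X,\ell_X)|=-\Vol(\alpha)$.
\end{theorem}
\begin{proof}
We are free to label the tetrahedra in any way in \eqref{eq:WL}, and we make them all positive. A Lagrangian subspace of $\R^{2N}$ projects isomorphically to a coordinate subspace obtained by choosing one of $u_T,v_T$ for each $T$. A cyclic permutation of the labels $1,2,3$ turns $\pm v_T$ into $u_T$. So we may assume that $L=\{(u,Su)\}$, where $S$ is a real symmetric matrix. By \eqref{eq:WL} and \eqref{eq:AT},
\begin{equation}\label{eq:gauss}
W_b(X)=c'\,\Big|\int_{\R^N}\prod_T\psi_T(t_T)\,e^{\pi i\,t\cdot St}\,dt\Big|^2,
\end{equation}
with $c'>0$ independent of $b$.

Put $t=r/b$. For one tetrahedron, \eqref{eq:semi} gives
\[
\psi_T(r/b)=\exp\big(b^{-2}h_T(r)+\tilde h_T(r)+O(b^2(1+|r|))\big)
\]
uniformly in $r\in\R$. Here $\tilde h_T$ is smooth with at most linear growth, and
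\[
h_T(r)=\pi a_3r-\frac1{2\pi i}\Li(z),\qquad z=e^{2\pi r+\pi ia_1}.
\]
We have $h_T'=\pi a_3-i\log(1-z)$ and $h_T''=2\pi iz/(1-z)$. As $z$ lies in the upper half-plane, $\operatorname{Re}h_T''<0$. The function $\operatorname{Re}h_T'$ decreases from $\pi a_3$ to $-\pi a_2$.

Let $\nu_j=\log|z_\alpha(q_j)|$, so that $\nu_1+\nu_2+\nu_3=0$. At $r=\nu_1/2\pi$ we have $z=z_\alpha(q_1)$ and $1-z=1/z_\alpha(q_3)$. Hence $h_T'=i\nu_3$ at this point, which is therefore the maximum of $\operatorname{Re}h_T$. The maximal value is
\[
-\frac1{2\pi}\big(\operatorname{Im}\Li(z)+\arg(1-z)\log|z|\big)=-\frac{\Vol(T)}{2\pi}.
\]

Let $r_0\in\R^N$ be the point with these coordinates. It is a critical point of the full phase $\sum_Th_T(r_T)+\pi i\,r\cdot Sr$ exactly when the vector $\nu:=(\nu_1,-\nu_3)_T$ lies in $L=L^\perp$. For any state $s$, \eqref{eq:uv} gives
\[
\Omega(w(s),\nu)=-\sum_q\tilde s(q)\log|z_\alpha(q)|.
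\]
This is zero because $\alpha$ is geometric.

So the real part of the phase is strictly concave and decreases linearly at infinity, and its maximum is a non-degenerate critical point of the phase. By Laplace's method, the modulus of the integral in \eqref{eq:gauss} is asymptotic to a positive constant times $e^{-\Vol(\alpha)/2\pi b^2}$. The factor $b^{-N}$ from the change of variables cancels the factor $b^N$ from the Gaussian integral. This proves the first statement. The second follows from Theorem~\ref{main}, since $\hbar/b^2\to1$.
\end{proof}

\begin{corollary}
Let $M$ be a rational homology sphere. The equality $W_b=2|F_\hbar|^2$ holds for all $b$ and all admissible shaped branched triangulations of $M$ if and only if $H_1(M;\Z)=0$.
\end{corollary}
\begin{proof}
Sufficiency is Theorem~\ref{main}. For necessity, take a branched triangulation of $M$ with one vertex, which exists by \cite{BP}, and make all its angles $\pi/3$. By Theorem~\ref{vol}, $W_b>0$ for small $b$. Theorem~\ref{main} then shows that the equality forces $|H_1(M;\Z)|=1$.
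\end{proof}

The same choice of angles shows that $Z_\hbar$ does not vanish identically on $\R P^3$, as claimed after Theorem~\ref{edge}.

\appendix
\section{Special functions}

For $|\operatorname{Im}x|<Q/2$, Faddeev's quantum dilogarithm is
\[
\Phi_b(x):=\exp\int_{\R+i0}\frac{e^{-2ixy}\,dy}{4y\sinh(by)\sinh(y/b)}.
\]
It tends to $1$ as $\operatorname{Re}x\to-\infty$, and it satisfies $\Phi_b(x)\Phi_b(-x)=\Phi_b(0)^2e^{\pi ix^2}$ and $\overline{\Phi_b(x)}\,\Phi_b(\bar x)=1$. Hence the function \eqref{eq:psi} is holomorphic in a strip around $\R$. It decays like $e^{\pi Qa_3t}$ at $-\infty$ and like $e^{-\pi Qa_2t}$ at $+\infty$, with similar bounds in the strip. So it is a Schwartz function.

The hyperbolic gamma function $\gamma(z)=\gamma^{(2)}(z;b,b^{-1})$ of \cite{KLV} is given by
\begin{equation}\label{eq:gamma}
\gamma(Q/2-ix)=\frac{\Phi_b(0)\,e^{\pi ix^2/2}}{\Phi_b(x)}.
\end{equation}
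It satisfies $\overline{\gamma(z)}=\gamma(\bar z)$. If $x,y,z$ have positive real parts and $x+y+z=Q$, then
\begin{equation}\label{eq:ram}
\int_\R\gamma(x/2+it)\,\gamma(x/2-it)\,e^{\pi(z-y)t}\,dt=\gamma(x)\gamma(y)\gamma(z).
\end{equation}
This is the integral analogue of Ramanujan's summation formula \cite{FKV}, written by means of \eqref{eq:gamma}.

Finally, as $b\to0^+$,
\begin{equation}\label{eq:semi}
\Phi_b\Big(\frac y{2\pi b}\Big)=\exp\Big(\frac{\Li(-e^y)}{2\pi ib^2}+O(b^2)\Big),
\end{equation}
uniformly in every closed horizontal substrip of $|\operatorname{Im}y|<\pi$; see \cite{AK1,BGP}.

\end{document}
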